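\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
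\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cum}{Cum}

\begin{document}
\title[Metric balls are Borel--Cantelli]{Metric Balls in Homogeneous Spaces are Borel--Cantelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the family of all metric balls in the quotient of a semisimple Lie group by an irreducible lattice is strongly Borel--Cantelli for every exponentially divergent sequence. This answers a question of Kleinbock and Margulis. We also obtain a central limit theorem and a Khintchine-type theorem for lattices.
\end{abstract}
\subjclass[2020]{37A17, 22E40, 37A25, 11K60, 60F05}
\keywords{Shrinking targets, Borel--Cantelli lemma, logarithm laws}

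\maketitle
\tableofcontents

\section{Introduction}

The prototype of a dynamical Borel--Cantelli lemma is a theorem of Philipp \cite{Ph}. Let $f$ be the continued fraction map of $[0,1]$ and let $\mu$ be the Gauss measure.

\begin{theorem}[Philipp]\label{philipp}
Let $A_1,A_2,\dots$ be arbitrary intervals. The set of $x$ with $f^n x\in A_n$ for infinitely many $n$ is null if $\sum\mu(A_n)$ converges, and conull if it diverges.
\end{theorem}

\noindent For flows on homogeneous spaces the subject began with Sullivan's logarithm law \cite{Su}, where the targets are neighbourhoods of a cusp. Let $G$ be a connected semisimple Lie group without compact factors, $\Gamma$ an irreducible lattice, and $f=\exp z$, where $z\neq0$ and $\ad z$ is diagonalizable over $\R$. Kleinbock and Margulis \cite{KM} proved the following.

\begin{theorem}[Kleinbock--Margulis]\label{kmthm}
If $G/\Gamma$ is not compact, the dichotomy of Theorem \ref{philipp} holds for the action of $f$ on $G/\Gamma$ whenever the $A_n$ are complements of balls with a common centre.
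\end{theorem}

\noindent In \cite[\S10]{KM} they asked for the true analogue of Philipp's theorem: \emph{does the dichotomy hold for an arbitrary sequence of balls in $G/\Gamma$?} For compact quotients this is covered by Dolgopyat's work on partially hyperbolic diffeomorphisms \cite{Do}. To our knowledge the non-compact case has remained open; the known results restrict the centres, the sizes or the symmetry of the targets (see \S\ref{survey}). The difficulty is that a ball far out in a cusp can be small and yet much larger than the injectivity radius. It then wraps around pieces of unipotent orbits, and expanding a curve need not move the curve out of the ball.

In this paper we give an affirmative answer for all $\Gamma$. The result includes an asymptotic formula for the number of visits, and it applies to every exponentially divergent sequence in $G$, in particular to higher rank diagonal actions.

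\subsection{Notation and set-up}
Throughout, $G$ is a connected semisimple Lie group with finite centre\footnote{This costs nothing in the question above: $\Gamma$ contains a finite index subgroup of the centre, and that subgroup acts trivially on $G/\Gamma$.} and no compact factors, $\fg$ is its Lie algebra, $\Gamma$ is an irreducible lattice, and $\mu$ is the invariant probability measure on $X=G/\Gamma$. Fix any right invariant Riemannian metric on $G$, and write $\dist$ for the resulting distances on $G$ and on $X$. If $O_r$ is the open ball of radius $r$ about the identity in $G$, then $O_r^{-1}=O_r$, $O_rO_s\subset O_{r+s}$, and the balls of $X$ are the sets
$$B(x,r)=O_r\,x,\qquad x\in X,\ r>0.$$
We put $\bar r=\min(r,1)$. Fix a maximal compact subgroup $K$ and give $\fg$ the Euclidean norm $|\cdot|$ defined by the Killing form and the Cartan involution. Let $\|g\|$ be the operator norm of $\Ad g$, so that $\|g\|=\|g^{-1}\|\ge1$. Constants implied by $\ll$ and $\asymp$ depend only on $G$, $\Gamma$, these choices, and any subscripts.

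\begin{definition}[\cite{KM}]
A family of subsets of $X$ is \emph{Borel--Cantelli} for a sequence $\{f_n\}$ in $G$ if, for any sets $A_n$ in the family with $\sum\mu(A_n)=\infty$, almost every $x$ satisfies $f_nx\in A_n$ infinitely often. The sequence is \emph{exponentially divergent} if
\begin{equation}\label{ED}
\sup_{m}\sum_{n}\|f_nf_m^{-1}\|^{-\beta}<\infty
\end{equation}
for every $\beta>0$.
\end{definition}

\noindent In \cite{KM} the quantity $e^{\dist(g,e)}$ is used in place of $\|g\|$, which gives the same class of sequences. If $\Ad f$ has an eigenvalue off the unit circle, then $\{f^n\}$ is exponentially divergent. Given $\{f_n\}$ and balls $B_n$, we write
$$S_N(x)=\#\{n\le N: f_nx\in B_n\},\qquad E_N=\sum_{n\le N}\mu(B_n).$$

\subsection{Main results}

\begin{theorem}\label{main}
There is $\beta>0$, depending only on $G$ and $\Gamma$, with the following property. If $\{f_n\}$ satisfies \eqref{ED} for this $\beta$, and $B_1,B_2,\dots$ are arbitrary balls in $X$ with $E_N\to\infty$, then for every $\eps>0$ and almost every $x$,
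$$S_N(x)=E_N+O_{x,\eps}\big(E_N^{1/2}(\log E_N)^{3/2+\eps}\big)\qquad(N\to\infty).$$
In particular, the family of all balls is Borel--Cantelli for every exponentially divergent sequence.
\end{theorem}

\noindent The exponent $1/2$ cannot be lowered, because the fluctuations are Gaussian.

\begin{theorem}\label{clt}
Let $\{f_n\}$ be exponentially divergent, and let $B_n$ be balls with $\mu(B_n)\to0$ and $E_N\to\infty$. Then $(1-o(1))E_N\le\Var S_N= O(E_N)$, and
$$\frac{S_N-E_N}{\sqrt{\Var S_N}}$$
converges in distribution on $(X,\mu)$ to the standard normal law.
\end{theorem}

\noindent Both theorems rest on a mixing estimate in which neither the radii nor the centres appear.

\begin{theorem}\label{mixing}
There is $\beta>0$ such that for all $g\in G$ and all balls $B,B'$ in $X$,
$$\big|\mu(gB\cap B')-\mu(B)\mu(B')\big|\ll\|g\|^{-\beta}\sqrt{\mu(B)\mu(B')}.$$
\end{theorem}

\noindent The spectral gap yields this when both radii exceed a small negative power of $\|g\|$. The remaining range is covered by the next result, which is the main new ingredient and is proved in \S\ref{small}.

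\begin{theorem}\label{smallballs}
There is $\alpha\in(0,1]$ such that for all $g\in G$ and all balls $B,B'$ in $X$, of radii $r,r'$,
$$\mu(gB\cap B')\ll\big(\min(r,r')+\|g\|^{-1}\big)^{\alpha}\big(\mu(B)+\mu(B')\big).$$
\end{theorem}

\subsection{Remarks and plan of the paper}
The passage from decay of correlations to a Borel--Cantelli lemma follows \cite{Ph,KM}. The principle of treating long returns by mixing and short returns by geometry appears in \cite{CK,Do}. To handle short returns in a cusp, we attach to the centre of each ball a short and isolated vector in a representation of $G$, and follow it along unipotent curves. Here we use sublevel estimates for polynomials, as in the theory of non-divergence \cite{KM98}. One vector is not enough, since $g$ may carry a ball that lies deep in the cusp into a shallower ball of comparable radius. We therefore run the argument for both $g$ and $g^{-1}$ and compare the two vectors.

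Section \ref{decay} recalls the mixing estimates we need and treats large balls. Section \ref{proofs} deduces Theorems \ref{main}--\ref{mixing} from Theorem \ref{smallballs}, and \S\ref{small} proves the latter. Applications to lattices and to geodesics are in \S\ref{dioph} and \S\ref{geod}, and \S\ref{concl} discusses the hypothesis \eqref{ED}.

\section{Decay of correlations}\label{decay}

For $\phi\in C_c^\infty(X)$, let $\cS_\ell(\phi)$ be the sum of the $L^2$ norms of the derivatives of $\phi$ of order at most $\ell$, taken along the left action of a fixed basis of $\fg$. The representation of $G$ on $L^2_0(X)$ has a strong spectral gap; see \cite[Theorem 1.12]{KM} and \cite[p.~285]{KS}. This has the following standard consequence (\cite[Corollary 3.5]{KM}, \cite[\S1.1]{BEG}).

\begin{theorem}\label{smoothmix}
There are $\delta>0$ and $\ell\in\N$ such that for $g\in G$ and $\phi,\psi\in C_c^\infty(X)$,
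$$\Big|\int\phi(x)\psi(gx)\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\ll\|g\|^{-\delta}\cS_\ell(\phi)\cS_\ell(\psi).$$
\end{theorem}

To apply this to balls we need some regularity of their volumes, uniformly in the centre.

\begin{lemma}\label{vol}
For all $x\in X$, $r>0$ and $0<\eps\le\bar r/2$:
\begin{enumerate}
\item[(a)] $\mu(B(x,r+\bar r))\ll\mu(B(x,r))$;
\item[(b)] $\mu\big(B(x,r+\eps)\smallsetminus B(x,r-\eps)\big)\ll(\eps/\bar r)\,\mu(B(x,r))$;
\item[(c)] $\mu(B(x,r))\ll\bar r^{\,\dim G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $X$ is complete and locally isometric to $G$, so its Ricci curvature is bounded below. Its Riemannian volume is proportional to $\mu$. By the Bishop--Gromov theorem, $\mu(B(x,t))/v(t)$ is non-increasing in $t$, where $v(t)=\int_0^t\sinh^{\dim G-1}(cs)\,ds$ for a suitable $c>0$. Since $(\log v)'(t)\ll1/\bar t$, we get (a) and (b). Part (c) holds because $B(x,r)=O_rx$.
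\end{proof}

For $0<\eps\le1$ fix a smooth probability density $\theta_\eps$ on $G$, supported in $O_\eps$, whose derivatives of order $j$ have $L^1$ norm $O_j(\eps^{-j})$. Put $\theta_\eps*\phi(x)=\int_G\theta_\eps(h)\phi(h^{-1}x)\,dh$.

\begin{proposition}\label{large}
Let $0<\rho\le1$ and let $B,B'$ be balls of radii at least $\rho$. Then
$$\big|\mu(gB\cap B')-\mu(B)\mu(B')\big|\ll\big(\rho^{1/2}+\rho^{-4\ell}\|g\|^{-\delta}\big)\sqrt{\mu(B)\mu(B')}.$$
\end{proposition}

\begin{proof}
Let $B=B(x,r)$, $\eps=\rho^2/2$ and $\phi=\theta_\eps*\one_B$. Then $0\le\phi\le1$, and $\phi$ agrees with $\one_B$ outside $B(x,r+\eps)\smallsetminus B(x,r-\eps)$. Lemma \ref{vol}(b) and Minkowski's integral inequality give
$$\|\phi-\one_B\|_2\ll\rho^{1/2}\mu(B)^{1/2},\qquad\|\phi\|_2\le\mu(B)^{1/2},\qquad\cS_\ell(\phi)\ll\rho^{-2\ell}\mu(B)^{1/2}.$$
Define $\psi$ from $B'$ in the same way. A covariance is bounded by the product of the $L^2$ norms. Hence replacing $\one_B,\one_{B'}$ by $\phi,\psi$ costs $O(\rho^{1/2}\sqrt{\mu(B)\mu(B')})$, and Theorem \ref{smoothmix} completes the proof.
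\end{proof}

For Theorem \ref{clt} only, we also need exponential mixing of all orders, due to Bj\"orklund, Einsiedler and Gorodnik \cite[Theorem 1.1]{BEG}. We use it in the following form.

\begin{theorem}\label{multi}
For each $k\ge2$ there is $\delta_k>0$ such that the following holds. Let $Q\ge1$, let $\phi_1,\dots,\phi_k:X\to[0,1]$ be $Q$-Lipschitz, let $g_1,\dots,g_k\in G$, and put $W=\min_{i\ne j}\|g_ig_j^{-1}\|$. Then
$$\Big|\int\prod_i\phi_i(g_ix)\,d\mu-\prod_i\int\phi_i\,d\mu\Big|\ll_k Q\,W^{-\delta_k}.$$
\end{theorem}

\noindent In \cite{BEG} the functions lie in $C_c^\infty(X)$, and $Q$ is replaced by a product of weighted Sobolev norms. For a function supported in $B(x_0,R)$, with $x_0$ fixed, such a norm is $\ll e^{O(R)}$ times the supremum of the derivatives up to a fixed order. Also $\mu(X\smallsetminus B(x_0,R))\ll e^{-aR}$ for some $a>0$, by \cite[\S5]{KM}. To obtain the form above, replace $\phi_i$ by $\theta_\eps*(\phi_i\one_{B(x_0,\log(1/\eps))})$. This changes $\phi_i$ by $O(Q\eps+\eps^a)$ in $L^1$, and the new function has norm $\ll\eps^{-O_k(1)}$. Now take $\eps$ to be a small negative power of $W$.

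\section{Proofs of the main theorems}\label{proofs}

In this section we assume Theorem \ref{smallballs}.

\subsection{Correlations of balls}

\begin{proof}[Proof of Theorem \ref{mixing}]
Write $\Delta=|\mu(gB\cap B')-\mu(B)\mu(B')|$. Let $\eta=\min(1,\delta/(8\ell))$ and $\rho=\|g\|^{-\eta}$. If both radii are at least $\rho$, Proposition \ref{large} gives $\Delta\ll\rho^{1/2}\sqrt{\mu(B)\mu(B')}$.

Suppose that one radius is less than $\rho$. We bound $\mu(gB\cap B')$ by Theorem \ref{smallballs} and $\mu(B)\mu(B')$ by Lemma \ref{vol}(c), and obtain
$$\Delta\ll\rho^\alpha\max(\mu(B),\mu(B')).$$
Trivially $\Delta\le\min(\mu(B),\mu(B'))$. The geometric mean of these two bounds proves the theorem with $\beta=\alpha\eta/2$.
\end{proof}

\subsection{The Borel--Cantelli property}
We use the lemma of Schmidt and Sprind\v zuk (\cite[Chapter I, Lemma 10]{Sp}, \cite[Lemma 2.6]{KM}).

\begin{lemma}\label{sprindzuk}
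Let $A_n$ be events in a probability space with $E_N=\sum_{n\le N}\mu(A_n)\to\infty$. Suppose that there is $C$ with $\Var\big(\sum_{n=M}^N\one_{A_n}\big)\le C\sum_{n=M}^N\mu(A_n)$ for all $M\le N$. Then for every $\eps>0$, almost surely
$$\sum_{n\le N}\one_{A_n}=E_N+O\big(E_N^{1/2}(\log E_N)^{3/2+\eps}\big).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta$ from Theorem \ref{mixing}. Put $A_n=f_n^{-1}B_n$, $\mu_n=\mu(B_n)$ and $c_{mn}=\mu(A_m\cap A_n)-\mu_m\mu_n$. Since $\mu(A_m\cap A_n)=\mu(f_nf_m^{-1}B_m\cap B_n)$, we have
\begin{equation}\label{cov}
|c_{mn}|\ll\|f_nf_m^{-1}\|^{-\beta}\sqrt{\mu_m\mu_n}.
\end{equation}
The norm here is symmetric in $m$ and $n$, and $2\sqrt{\mu_m\mu_n}\le\mu_m+\mu_n$. Therefore
$$\sum_{m,n=M}^N|c_{mn}|\ll\sum_{m=M}^N\mu_m\sum_n\|f_nf_m^{-1}\|^{-\beta}.$$
By \eqref{ED}, Lemma \ref{sprindzuk} applies.
\end{proof}

\subsection{The central limit theorem}
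The joint cumulant of bounded functions is
$$\Cum(F_1,\dots,F_k)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\int\prod_{i\in I}F_i\,d\mu,$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. It is multilinear, and it vanishes if the $F_i$ fall into two non-empty independent groups. The clustering argument in the next proof is that of Bj\"orklund and Gorodnik \cite{BG}.

\begin{lemma}\label{cum}
For each $k\ge2$ there is $\gamma_k>0$ such that for all balls $B_1,\dots,B_k$ and all $g_1,\dots,g_k\in G$,
$$\big|\Cum(\one_{B_1}\circ g_1,\dots,\one_{B_k}\circ g_k)\big|\ll_k L^{-\gamma_k}\max_i\mu(B_i),\qquad L=\max_{i\ne j}\|g_ig_j^{-1}\|.$$
\end{lemma}

\begin{proof}
Denote the cumulant by $\mathbf c$ and put $a=\max_i\mu(B_i)$. Every term with $|\pi|\ge2$ is $O_k(a^2)$. The remaining term is $O(a^2+L^{-\beta}a)$, by Theorem \ref{mixing} applied to a pair of indices attaining $L$. Hence
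\begin{equation}\label{cum1}
|\mathbf c|\ll_k a^2+L^{-\beta}a.
\end{equation}
It is enough to show that also
\begin{equation}\label{cum2}
|\mathbf c|\ll_k L^{-2\gamma}\quad\text{for some }\gamma=\gamma(k)>0,
\end{equation}
for we can then use \eqref{cum1} if $a\le L^{-\gamma}$ and \eqref{cum2} otherwise.

We may assume $L>1$. Let $\sigma=\min(1,\delta_2,\dots,\delta_k)$ and $t_\nu=L^{(\sigma/2k)^\nu}$. Join $i$ and $j$ when $\|g_ig_j^{-1}\|\le t_\nu$, and let $\cP_\nu$ be the partition into connected components. Within a block of $\cP_\nu$ we have $\|g_ig_j^{-1}\|\le t_\nu^k$, so $\cP_1$ has at least two blocks. Since $\cP_{\nu+1}$ refines $\cP_\nu$, there is $1\le\nu\le k$ with $\cP_\nu=\cP_{\nu+1}$. Put $t=t_\nu$. Then $\|g_ig_j^{-1}\|\le t^{\sigma/2}$ within blocks, and $\|g_ig_j^{-1}\|>t$ between blocks.

For $0<\eps\le1$ let $\phi_i=\max(0,1-\eps^{-1}\dist(\cdot,B_i))$. Then $\|\phi_i-\one_{B_i}\|_1\ll\eps^{1/2}$. For $\eps\le1/4$ this follows from Lemma \ref{vol}(b) if the radius is at least $2\eps^{1/2}$, and from Lemma \ref{vol}(c) if not; for larger $\eps$ it is trivial. Translation by $g$ is $O(\|g\|)$-Lipschitz on $X$. So if $I$ lies in the block of $j$, then $\prod_{i\in I}\phi_i\circ g_i=\psi\circ g_j$, where $\psi$ is $O_k(\eps^{-1}t^{\sigma/2})$-Lipschitz. By Theorem \ref{multi}, every mixed moment of the $\phi_i\circ g_i$ is within $O_k(\eps^{-1}t^{-\sigma/2})$ of the value it would have if the blocks were independent. Thus
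$$|\mathbf c|\ll_k\eps^{1/2}+\eps^{-1}t^{-\sigma/2}.$$
Taking $\eps=t^{-\sigma/3}$ and using $t\ge t_k$ gives \eqref{cum2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Here implied constants may also depend on $\{f_n\}$. We have seen that $\Var S_N\ll E_N$. For the lower bound, note that $c_{mn}\ge-\mu_m\mu_n$. Together with \eqref{cov}, this shows that the negative part of $c_{mn}$ is
$$\ll\|f_nf_m^{-1}\|^{-\beta/2}(\mu_m\mu_n)^{3/4}\le\|f_nf_m^{-1}\|^{-\beta/2}\big(\mu_m^{3/2}+\mu_n^{3/2}\big).$$
As $c_{nn}=\mu_n-\mu_n^2$ and $\mu_n\to0$, we get $\Var S_N\ge E_N-O\big(\sum_{n\le N}\mu_n^{3/2}\big)=(1-o(1))E_N$.

Let $k\ge3$. Expand the $k$-th cumulant of $S_N$ by multilinearity, and in each term single out an index $m$ for which $\mu_m$ is largest. By Lemma \ref{cum} the cumulant is
$$\ll_k\sum_{m\le N}\mu_m\Big(\sum_n\|f_nf_m^{-1}\|^{-\gamma_k/(k-1)}\Big)^{k-1}\ll_k E_N.$$
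The $k$-th cumulant of $(S_N-E_N)/\sqrt{\Var S_N}$ is therefore $O_k(E_N^{1-k/2})$, which tends to zero. The method of moments finishes the proof.
\end{proof}

\section{Volume estimates for small balls}\label{small}

We now prove Theorem \ref{smallballs}. Of the preceding results only Lemma \ref{vol}(a) is used.

\subsection{Isolated vectors}
Suppose that $G$ acts linearly on a Euclidean space $V$ and that $\cL\subset V\smallsetminus\{0\}$ is $\Gamma$-invariant. For $x=h\Gamma$ we put $\cL_x=h\cL$, so that $\cL_{gx}=g\cL_x$.

\begin{proposition}\label{markers}
One can choose $V$, $\cL$, a constant $c_0\in(0,1)$ and vectors $v_x\in\cL_x$ for $x\in X$, so that
\begin{align}
|w-v_x|&\ge c_0|v_x|&&\text{for all }w\in\cL_x\smallsetminus\{v_x\},\label{isolated}\\
|w|&\ge c_0|v_x|&&\text{for all }w\in\cL_x,\label{short}
\end{align}
and so that the following holds.
\begin{enumerate}
\item[(a)] If $X$ is compact, then $V=\End(\fg)$, the element $g$ acts by left composition with $\Ad g$, and the $v_x$ lie in a compact subset of $\Ad G$.
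\item[(b)] If $X$ is not compact, there is a parabolic subalgebra $\fp\subset\fg$ whose nilradical $\fn$ lies in no proper ideal, such that $V=\bigwedge^q\fg$ with $q=\dim\fn$, and every $v_x$ lies in the cone $\cC=\R^\times Gv_0$, where $v_0$ spans $\bigwedge^q\fn$.
\end{enumerate}
\end{proposition}

\noindent In case (b) we give $V$ the norm induced from $\fg$, which is $K$-invariant. The parabolic subgroup $P$ with Lie algebra $\fp$ preserves the line $\R v_0$, and $G=KP$. Hence $\cC=\R^\times Kv_0$.

\begin{proof}
If $X$ is compact, take $\cL=\Ad\Gamma$, which is closed and discrete in $\End(\fg)$. Let $v_x=\Ad h$, where $h$ represents $x$ and lies in a fixed compact set. Both inequalities are clear.

\smallskip
\emph{Suppose that $X$ is not compact and $G$ has real rank one.} Then $\fg$ is simple. Let $\fp$ be a minimal parabolic subalgebra. The map
$$v\mapsto\cH(v)=\{Kh\in K\backslash G:|hv|<1\}$$
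identifies $\cC/\{\pm1\}$ with the set of open horoballs in the symmetric space $K\backslash G$, and $\cH(gv)=\cH(v)g^{-1}$. By Garland and Raghunathan \cite{GR}, there is a non-empty $\Gamma$-invariant family of pairwise disjoint horoballs whose complement is compact modulo $\Gamma$. Let $\cL\subset\cC$ be the corresponding set of vectors.

By cocompactness there is $C\ge1$ such that every $\cL_x$ contains a vector of norm at most $C$. By disjointness it contains, up to sign, at most one vector of norm less than $1$. Let $v_x$ be such a vector if there is one, and otherwise any vector of norm at most $C$. Then \eqref{short} holds for $c_0\le1/C$.

Since $\cC=\R^\times Kv_0$ and some element of $P$ contracts $v_0$, there is a compact set $\Omega\subset G$ such that for every $x$ we have $|\omega v_x|\le1/2$ for some $\omega\in\Omega$. Suppose that $w\in\cL_x$ and $|w-v_x|<c_0|v_x|$. If $c_0$ is small enough, then $|\omega w|<1$. So $K\omega$ lies in both $\cH(w)$ and $\cH(v_x)$. This forces $w=\pm v_x$, hence $w=v_x$, proving \eqref{isolated}.

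\smallskip
\emph{Suppose that $X$ is not compact and $G$ has real rank at least two.} By the arithmeticity theorem \cite[Chapter IX]{Mar}, $\Ad G=\bG(\R)^\circ$ for an adjoint, $\Q$-simple, $\Q$-isotropic group $\bG$, and $\Ad\Gamma$ is an arithmetic subgroup of $\bG(\Q)$. Let $\mathbf P$ be a minimal parabolic $\Q$-subgroup, $\mathbf S$ a maximal $\Q$-split torus in $\mathbf P$, and $\fp$ the Lie algebra of $\mathbf P(\R)$. The ideal generated by $\fn$ is non-zero and defined over $\Q$, so it is $\fg$. Choose a $\Gamma$-invariant lattice $V_\Z\subset V_\Q$, scale $v_0$ to lie in it, and put $\cL=V_\Z\smallsetminus\{0\}$.

Let $A^-$ be the set of $a\in\mathbf S(\R)^\circ$ all of whose eigenvalues on $\fn$ are at most $1$. Reduction theory \cite[\S\S12--15]{Bo} provides a compact set $\Omega\subset\bG(\R)$ and a finite set $F\subset\bG(\Q)$ with
$$\bG(\R)=\Omega\,A^-F\Ad\Gamma.$$
Choose $J\in\N$ with $J\xi^{\pm1}V_\Z\subset V_\Z$ for all $\xi\in F$. Given $x$, we can write $\cL_x\cup\{0\}=\omega a\xi V_\Z$ with $\omega\in\Omega$, $a\in A^-$ and $\xi\in F$. Then
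$$v_x:=J\omega av_0\in\cL_x\subset J^{-1}\omega aV_\Z.$$
The eigenvalues of $a$ on $\fg/\fn$ are at least $1$, so $v_0$ is an eigenvector for the smallest eigenvalue of $a$ on $V$. The group $\mathbf S(\R)$ is diagonal in a fixed basis of $V$. It follows that every vector of $\cL_x$ has norm $\gg|av_0|\asymp|v_x|$. This gives \eqref{short}, and also \eqref{isolated}, because $\cL_x\cup\{0\}$ is a group. Finally $v_x\in\cC$, since $\mathbf P(\R)$ meets every component of $\bG(\R)$.
\end{proof}

\subsection{Distortion}
The Lie algebra $\fg$ acts on $V$ by differentiation. For $g\in G$ and $w\in V\smallsetminus\{0\}$ define
$$s(g,w)=\frac{|gw|}{|w|},\qquad D(g,w)=\max_{Y\in\fg,\ |Y|\le1}\frac{|g(Yw)|}{|gw|}.$$
Thus $s$ measures how much $g$ stretches $w$, and $D$ measures how much $g$ magnifies a small relative change in $w$. Together they control $g$.

\begin{lemma}\label{distortion}
In case {\rm(b)} of Proposition \ref{markers} there is $A\ge1$ such that for all $g\in G$ and $w\in\cC$, with $s=s(g,w)$ and $D=D(g,w)$,
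$$\text{\rm(i)}\ \ D\gg1,\qquad\text{\rm(ii)}\ \ s^{-1}\ll D^q,\qquad\text{\rm(iii)}\ \ \|g\|\ll\big(D^q\max(1,s)\big)^A.$$
\end{lemma}

\begin{proof}
The numbers $s$, $D$ and $\|g\|$ are unchanged if $(g,w)$ is replaced by $(k_1gk_2^{-1},tk_2w)$ with $k_1,k_2\in K$ and $t\in\R^\times$. So we may assume that $w=v_0$ and $g=p\in P$. Then $pv_0=\chi(p)v_0$, where $\chi(p)=\det(\Ad p|_\fn)$, and $s=|\chi(p)|$.

The normalizer of $\fn$ is $\fp$. Hence the kernel of $Y\mapsto Yv_0$ is $\fp_0=\ker d\chi$, a hyperplane in $\fp$. Since
$$p(Yv_0)=\chi(p)\,(\Ad(p)Y)v_0,$$
the number $D$ is comparable to the norm of $\Ad p$ on $\fg/\fp_0$. This operator is the identity on the line $\fp/\fp_0$, which gives (i). On $\fg/\fp\cong\fn^*$ it has determinant $\chi(p)^{-1}$, which gives (ii).

Put $R=D^q\max(1,s)$, so that $R\gg1$. As $\dim\fg/\fp_0=q+1$, Cramer's rule shows that $\Ad p$ and its inverse both have norm $\ll R$ on $\fg/\fp_0$. By duality the same is true on the orthogonal complement $\fp_0^\perp$ for the Killing form.

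Write $P=\exp(\fn)M$ with $M$ a Levi subgroup, and let $\fg=\fn^-\oplus\fm\oplus\fn$ be the corresponding $M$-invariant decomposition. Let $H\in\fm$ be dual to $d\chi|_\fm$ under the Killing form. Then $H$ is fixed by $M$, and
$$\fp_0^\perp=\R H\oplus\fn.$$
The element $H$ is dual to the sum of the restricted roots in $\fn$, counted with multiplicity. This sum has positive inner product with each of those roots. So $\ad H$ is diagonalizable on $\fn$ with positive eigenvalues. Consider the map
$$\fn\to\fn,\qquad Z\mapsto\Ad(\exp Z)H-H.$$
Its component in the $\lambda$-eigenspace of $\ad H$ is $-\lambda Z_\lambda$ plus a polynomial in the components $Z_{\lambda'}$ with $\lambda'<\lambda$. It therefore has a polynomial inverse.

Now write $p=(\exp Z)m$ with $Z\in\fn$ and $m\in M$. Then $|\Ad(\exp Z)H|=|\Ad(p)H|\ll R$, and so $\|\exp Z\|\ll R^{O(1)}$. Consequently $\Ad m=\Ad(\exp Z)^{-1}\Ad p$ has norm $\ll R^{O(1)}$ on $\fn$ and on $\fg/\fp\cong\fn^-$. The subalgebra generated by $\fn$ and $\fn^-$ is normalized by $\fm$. It is thus an ideal containing $\fn$, and equals $\fg$. Since $\Ad m$ preserves brackets, $\|m\|\ll R^{O(1)}$. This proves (iii).
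\end{proof}

\subsection{Escape along unipotent curves}
The next lemma says that few points of one ball are carried into another with large distortion.

\begin{lemma}\label{escape}
There is $c_1\in(0,1)$ with the following property. Let $g\in G$, $B=B(x,r)$, $B'=B(x',r')$, and let $T\ge1$ satisfy $Tr'\le c_1$. Let $E$ be the set of $y\in B$ such that $gy=bx'$ for some $b\in O_{r'}$ with
\begin{equation}\label{bigD}
D(g,\,g^{-1}bv_{x'})>Tr'/\bar r.
\end{equation}
Then $\mu(E)\ll T^{-1/\dim V}\mu(B)$.
\end{lemma}

\begin{proof}
The span of the $\ad$-nilpotent elements of $\fg$ is an ideal, and it is all of $\fg$ because there are no compact factors. Fix a basis of $\fg$ consisting of such elements, each of Riemannian length $1$. They act nilpotently on $V$. Write $v=v_{x'}$. For a basis element $Y$, let $E_Y$ be defined like $E$, but with \eqref{bigD} replaced by
\begin{equation}\label{bigY}
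|g(Yw)|>c_2\,(Tr'/\bar r)\,|gw|,\qquad w=g^{-1}bv.
\end{equation}
If $c_2>0$ is a small enough constant, the open sets $E_Y$ cover $E$. So it suffices to bound $\mu(E_Y)$. Put $u_t=\exp tY$. We shall use repeatedly that
\begin{equation}\label{near}
|hz-z|\ll r'|z|\quad\text{and}\quad|hz|\asymp|z|\qquad(h\in O_{r'},\ z\in V).
\end{equation}

Let $y\in E_Y$, with $b$ and $w$ as in \eqref{bigY}. Then $w\in\cL_y$, and
$$p(t)=gu_tw\in\cL_{gu_ty}$$
is a polynomial in $t$ of degree less than $\dim V$, with $p(0)=bv$. By \eqref{bigY} we have $\bar r|p'(0)|\gg Tr'|v|$. By Markov's inequality for polynomials, there are a constant $c_3>0$ and a number $t_y\in(0,\bar r]$ such that
\begin{equation}\label{osc}
\max_{|t|\le t_y}|p(t)-p(0)|=c_3Tr'|v|.
\end{equation}

Suppose that $|t|\le t_y$ and $u_ty\in E_Y$. Then $gu_ty=b_tx'$ for some $b_t\in O_{r'}$. The vector $b_t^{-1}p(t)$ lies in $\cL_{x'}$, and by \eqref{near} and \eqref{osc} it is within $O(Tr'|v|)$ of $v$. If $c_1$ is small enough, \eqref{isolated} forces it to equal $v$. Hence
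$$|p(t)-p(0)|=|b_tv-bv|\ll r'|v|.$$
This is smaller than the maximum in \eqref{osc} by a factor $\gg T$. A polynomial of degree at most $j$ is below $\kappa$ times its maximum on at most a proportion $O_j(\kappa^{1/j})$ of an interval \cite[Proposition 3.2]{KM98}. Applying this to a largest coordinate of $p(t)-p(0)$, we find
\begin{equation}\label{density}
\big|\{t\in(-t_y,t_y):u_ty\in E_Y\}\big|\le\eps\cdot2t_y,\qquad\text{where }\eps\ll T^{-1/\dim V}.
\end{equation}
Moreover $u_ty\in B^+:=B(x,r+\bar r)$ for all $|t|\le t_y$.

Now fix $z\in X$. Every $t\in[0,1]$ with $y=u_tz\in E_Y$ is the centre of the interval $(t-t_y,t+t_y)\subset[-1,2]$. Any compact set of such $t$ is covered by finitely many of these intervals, and after passing to a minimal subcover no point lies in more than two of them. By \eqref{density},
$$\big|\{t\in[0,1]:u_tz\in E_Y\}\big|\le2\eps\,\big|\{t\in[-1,2]:u_tz\in B^+\}\big|.$$
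Integrating over $z$ gives $\mu(E_Y)\le6\eps\mu(B^+)$. Finally $\mu(B^+)\ll\mu(B)$ by Lemma \ref{vol}(a).
\end{proof}

\subsection{Proof of Theorem \ref{smallballs}}
Let $B=B(x,r)$ and $B'=B(x',r')$. The statement is symmetric under $(g,B,B')\mapsto(g^{-1},B',B)$, so we may assume $r'\le r$. Let $\tau=1/4$ if $X$ is compact and $\tau=1/(4qA+1)$ otherwise, and put
$$T=\min\big(\|g\|^\tau,(r')^{-1/4}\big).$$
We shall show that
\begin{equation}\label{goal}
\mu(B\cap g^{-1}B')\ll T^{-1/\dim V}\big(\mu(B)+\mu(B')\big)
\end{equation}
when $T$ exceeds a suitable constant. This gives the theorem with $\alpha=\tau/\dim V$, since for bounded $T$ the theorem is trivial. As $Tr'\le T^{-3}\le c_1$, Lemma \ref{escape} applies to $(g,B,B')$. Let $E\subset B$ be the set defined there.

\smallskip
\emph{Case 1: $X$ is compact.} For $b\in O_{r'}$ and $w=g^{-1}bv_{x'}$, the vector $gw$ lies in a fixed compact subset of $\Ad G$, and $g(Yw)=\ad(\Ad(g)Y)\circ gw$. Hence $D(g,w)\asymp\|g\|\ge T^4$. Since $r'\le\bar r$, the inequality \eqref{bigD} always holds. So $E=B\cap g^{-1}B'$, and \eqref{goal} follows.

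\smallskip
\emph{Case 2: $X$ is not compact and $\bar r\ge T^2r'$.} The right side of \eqref{bigD} is at most $1/T$. By Lemma \ref{distortion}(i) we again have $E=B\cap g^{-1}B'$.

\smallskip
\emph{Case 3: $X$ is not compact and $\bar r<T^2r'$.} Then $r=\bar r<T^{-2}$, so $Tr\le c_1$. Thus Lemma \ref{escape} also applies to $(g^{-1},B',B)$, and gives a set $E'\subset B'$ with $\mu(E')\ll T^{-1/\dim V}\mu(B')$. It remains to show that
$$B\cap g^{-1}B'\subset E\cup g^{-1}E'.$$

Suppose that $y$ lies in the left side but not in the right. Write $y=bx$ and $gy=b'x'$ with $b\in O_r$ and $b'\in O_{r'}$, and consider the two vectors
$$u=bv_x,\qquad w=g^{-1}b'v_{x'}$$
of $\cL_y\cap\cC$. Since $y\notin E$ and $gy\notin E'$,
$$D(g,w)\le Tr'/r\le T,\qquad D(g^{-1},gu)\le Tr/r'\le T^3.$$
Now $b^{-1}w\in\cL_x$ and $(b')^{-1}gu\in\cL_{x'}$. So \eqref{short}, applied at $x$ and at $x'$, gives $|u|\ll|w|$ and $|gw|\ll|gu|$. By Lemma \ref{distortion}(ii),
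$$s(g,w)=\frac{|gw|}{|w|}\ll\frac{|gu|}{|u|}=s(g^{-1},gu)^{-1}\ll T^{3q}.$$
Lemma \ref{distortion}(iii) for the pair $(g,w)$ now yields $\|g\|\ll T^{4qA}$. But $\|g\|\ge T^{1/\tau}=T^{4qA+1}$, which is a contradiction for large $T$. \qed

\section{Diophantine approximation of lattices}\label{dioph}

Let $d\ge2$ and let $X=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$. Write $\lambda_1(\Lambda)\le\dots\le\lambda_d(\Lambda)$ for the successive minima of $\Lambda$. For $\bt\in\Z^d$ with $\sum t_i=0$, put $g_\bt=\diag(e^{t_1},\dots,e^{t_d})$. In \cite{KM}, the Khintchine--Groshev theorem and a multiplicative analogue are obtained by deciding how often $g_\bt\Lambda$ has a short vector. Theorem \ref{main} lets us prescribe the whole lattice $g_\bt\Lambda$, to any accuracy and with no monotonicity assumption.

\begin{theorem}\label{khintchine}
For each $\bt$ as above let a lattice $\Lambda_\bt\in X$ and a number $r_\bt\in[0,1]$ be given. The inequality $\dist(g_\bt\Lambda,\Lambda_\bt)<r_\bt$ has infinitely many solutions $\bt$ for almost every $\Lambda$ if
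$$\sum_\bt r_\bt^{\,d(d+1)/2-1}\prod_{i<j}\min\Big(r_\bt,\frac{\lambda_i(\Lambda_\bt)}{\lambda_j(\Lambda_\bt)}\Big)$$
diverges, and for almost no $\Lambda$ if it converges.
\end{theorem}

\noindent Since $\|g_\bt\|=\exp(\max_it_i-\min_it_i)$, any sequence of distinct elements $g_\bt$ is exponentially divergent. The theorem therefore follows from Theorem \ref{main}, the first Borel--Cantelli lemma, and the following computation.

\begin{lemma}\label{ballvol}
For $\Lambda\in X$ and $0<r\le1$,
$$\mu(B(\Lambda,r))\asymp r^{\,d(d+1)/2-1}\prod_{i<j}\min\big(r,\lambda_i(\Lambda)/\lambda_j(\Lambda)\big).$$
\end{lemma}

\begin{proof}
By Lemma \ref{vol}(a) we may assume that $r$ is less than a small constant. Let $\nu(r)$ be the number of elements of $O_r$ that fix $\Lambda$. Under $h\mapsto h\Lambda$, each point of $B(\Lambda,r)$ has at most $\nu(2r)$ preimages in $O_r$ and at least $\nu(r)$ preimages in $O_{2r}$. Hence
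$$\vol(O_r)/\nu(2r)\ll\mu(B(\Lambda,r))\ll\vol(O_{2r})/\nu(r).$$
By Minkowski reduction, $\Lambda=\omega a\Z^d$, where $\omega$ lies in a fixed compact set and $a\in\SL_d(\R)$ is proportional to $\diag(\lambda_1,\dots,\lambda_d)$. Let $0<t<1$ and $\gamma\in\SL_d(\Z)$. All entries of $a\gamma a^{-1}-I$ are at most $t$ in absolute value exactly when $\gamma$ is upper unipotent with $|\gamma_{ij}|\le t\lambda_j/\lambda_i$ for $i<j$. So
$$\nu(r)\asymp\nu(2r)\asymp\prod_{i<j}\max(1,r\lambda_j/\lambda_i).$$
As $\vol(O_r)\asymp r^{d^2-1}$, the lemma follows.
\end{proof}

\section{Geodesics and moving targets}\label{geod}

\subsection{Logarithm laws}
If the points $y_n$ stay in a compact subset of $X$, then $\mu(B(y_n,r))$ is comparable to $r^{\dim G}$ for $r\le1$. Taking radii $n^{-s}$ in Theorem \ref{main}, we find for every exponentially divergent $\{f_n\}$ and almost every $x$ that
$$\limsup_{n\to\infty}\frac{-\log\dist(f_nx,y_n)}{\log n}=\frac1{\dim G}.$$
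When the targets escape to infinity, the exponent has a phase transition. We illustrate this on the unit tangent bundle $X=\SL_2(\R)/\SL_2(\Z)$ of the modular surface, with geodesic flow $a_t=\diag(e^{t/2},e^{-t/2})$.

\begin{corollary}
Let $0\le\kappa<1$, and let $y_n\in X$ be unit tangent vectors whose base points are at hyperbolic distance $\kappa\log n+O(1)$ from a fixed point. Then for almost every $x\in X$,
$$\limsup_{n\to\infty}\frac{-\log\dist(a_nx,y_n)}{\log n}=\min\Big(\frac13,\frac{1-\kappa}2\Big).$$
\end{corollary}

\begin{proof}
For the lattice $y_n$, the ratio $\lambda_1/\lambda_2$ is comparable to $n^{-\kappa}$. By Lemma \ref{ballvol}, for $s>0$ the measure of $B(y_n,n^{-s})$ is comparable to $n^{-2s-\max(s,\kappa)}$. The sum of these measures diverges exactly when $3s\le1$ and $2s+\kappa\le1$. Apply Theorem \ref{main} and the first Borel--Cantelli lemma for rational $s$.
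\end{proof}

\subsection{Earlier work on shrinking targets}\label{survey}
The closest predecessor of Theorem \ref{main} is Dolgopyat's theorem \cite{Do}, which allows arbitrary balls for the iterates of one partially hyperbolic map of a compact manifold. Chernov and Kleinbock \cite{CK} treat cylinders for Gibbs measures and rectangles for Anosov maps. On finite volume hyperbolic manifolds, Maucourant \cite{Mau} proved a zero-one law for geodesics and shrinking balls about a fixed point of the manifold. Dolgopyat, Fayad and Liu \cite{DFL} study multiple visits to targets shrinking to a point or to a cusp. Haydn, Nicol, Persson and Vaienti \cite{HNPV} derive Borel--Cantelli lemmas for balls from decay of correlations under hypotheses such as $\mu(B_n)\ge n^{-\gamma}$ with $\gamma<1$, or $\mu(B_n)\asymp1/n$. Central limit theorems for nested balls and expanding maps are proved in \cite{HNVZ}.

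Bounds of the shape of Theorem \ref{mixing}, in which only $L^2$ norms appear, come directly from representation theory when the targets are invariant under a fixed compact subgroup that is large enough. They were applied in this way by Athreya, Ghosh and Prasad \cite{AGP} for compact open subgroups in positive characteristic, and by Kelmer \cite{Ke} and Kelmer and Yu \cite{KY} for $K$-invariant targets. Small balls in $G/\Gamma$ have no such invariance.

\section{Concluding remarks}\label{concl}

\subsection{Unipotent sequences}
Theorem \ref{main} uses \eqref{ED} for a single $\beta$, so it covers some sequences of polynomial growth. If $\Ad u$ is unipotent and non-trivial, then $\|u^n\|\ge c|n|$ for some $c>0$. Since $|n^j-m^j|\ge|n-m|^j$, the family of all balls is Borel--Cantelli for $\{u^{n^j}\}$ whenever the integer $j$ exceeds $1/\beta$. Our value of $\beta$ is too small to reach the full sequence $\{u^n\}$.

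\subsection{Separation is not enough}
One cannot replace \eqref{ED} by the requirement that the $f_n$ be uniformly separated. Let $X=\SL_2(\R)/\SL_2(\Z)$ and let $\{f_n\}$ enumerate $\SL_2(\Z)$. The number of $n$ with $\|f_n\|\le R$ is comparable to $R$, so \eqref{ED} holds for every $\beta>1$. Let $B_n$ be the ball of radius $1$ about a rectangular lattice with
$$\lambda_1^2=\lambda_1/\lambda_2=\frac1{\|f_n\|\log(2+\|f_n\|)}.$$
Then $\sum\mu(B_n)=\infty$ by Lemma \ref{ballvol}. On the other hand, $f_n\Lambda\in B_n$ implies
$$\lambda_1(\Lambda)^2\le\|f_n\|\,\lambda_1(f_n\Lambda)^2\ll\frac1{\log(2+\|f_n\|)}.$$
For any given $\Lambda$ this can hold for only finitely many $n$.

\begin{thebibliography}{HNPV}

\bibitem[AGP]{AGP} J. S. Athreya, A. Ghosh and A. Prasad, \emph{Ultrametric logarithm laws, II}, Monatsh. Math. 167 (2012), 333--356.

\bibitem[BEG]{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020), 1475--1529.

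\bibitem[BG]{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020), 457--482.

\bibitem[Bo]{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[CK]{CK} N. Chernov and D. Kleinbock, \emph{Dynamical Borel--Cantelli lemmas for Gibbs measures}, Israel J. Math. 122 (2001), 1--27.

\bibitem[Do]{Do} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004), 1637--1689.

\bibitem[DFL]{DFL} D. Dolgopyat, B. Fayad and S. Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022), 209--289.

\bibitem[GR]{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970), 279--326.

\bibitem[HNPV]{HNPV} N. Haydn, M. Nicol, T. Persson and S. Vaienti, \emph{A note on Borel--Cantelli lemmas for non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013), 475--498.

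\bibitem[HNVZ]{HNVZ} N. Haydn, M. Nicol, S. Vaienti and L. Zhang, \emph{Central limit theorems for the shrinking target problem}, J. Stat. Phys. 153 (2013), 864--887.

\bibitem[Ke]{Ke} D. Kelmer, \emph{Shrinking targets for discrete time flows on hyperbolic manifolds}, Geom. Funct. Anal. 27 (2017), 1257--1287.

\bibitem[KS]{KS} D. Kelmer and P. Sarnak, \emph{Strong spectral gaps for compact quotients of products of $\mathrm{PSL}(2,\R)$}, J. Eur. Math. Soc. 11 (2009), 283--313.

\bibitem[KY]{KY} D. Kelmer and S. Yu, \emph{Shrinking targets problems for flows on homogeneous spaces}, Trans. Amer. Math. Soc. 372 (2019), 6283--6314.

\bibitem[KM1]{KM98} D. Y. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem[KM2]{KM} D. Y. Kleinbock and G. A. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

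\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.

\bibitem[Mau]{Mau} F. Maucourant, \emph{Dynamical Borel--Cantelli lemma for hyperbolic spaces}, Israel J. Math. 152 (2006), 143--155.

\bibitem[Ph]{Ph} W. Philipp, \emph{Some metrical theorems in number theory}, Pacific J. Math. 20 (1967), 109--127.

\bibitem[Sp]{Sp} V. G. Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Wiley, New York, 1979.

\bibitem[Su]{Su} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982), 215--237.

\end{thebibliography}
\end{document}
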